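\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Local Weyl modules on ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graded characters of local Weyl modules of $\gl_r$ on split ropes, for all multiples of the first fundamental weight, and on the double line, for all rectangular weights. As a consequence, we find the largest dimension that these modules can have at a curve singularity of given multiplicity.
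\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\gl_r$ and let $A$ be the coordinate ring of an affine scheme with a marked point. For each dominant weight $\lambda$ there is a local Weyl module $W_A(\lambda)$, the largest finite-dimensional highest weight module of $\g\otimes A$ with highest weight $\lambda$ concentrated at that point. These modules were introduced for loop algebras by Chari and Pressley \cite{CP}, and for general $A$ by Feigin and Loktev \cite{FL1}. The basic problem about them is to find their dimensions and characters (see \cite{FL1,CFK}).

At a smooth point of a curve, the problem was solved by Chari and Loktev \cite{CL}, and the characters are $q$-Whittaker polynomials. At a smooth point of a surface, the module $W_A(k\varpi_1)$ was computed in \cite{FL1} from Haiman's theorem on diagonal coinvariants \cite{H}. Much less is known at singular points of curves. Kuwabara \cite{K} determined $W_A(k\varpi_1)$ at an ordinary node. As far as we know, this is the only curve singularity at which these modules have been computed for all $k$, and there is no such result at any curve singularity for the weights $k\varpi_m$ with $1<m<r-1$.

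In this paper we solve the problem for $k\varpi_1$ on the \emph{split ropes}
\[
A_l=\C[t,y_1,\dots,y_{l-1}]/(y_1,\dots,y_{l-1})^2,\qquad l\ge2,
\]
and for all rectangular weights $k\varpi_m$ on the \emph{double line} $A_2$. Ropes are the extremal case of the problem, since every Cohen--Macaulay curve singularity of multiplicity $l$ degenerates to $A_l$.

More precisely, we show that these modules have filtrations by local Weyl modules of the current algebra $\g[t]$, and we give the graded multiplicities explicitly (Theorem~\ref{main}). The ungraded characters have rational generating functions (Corollary~\ref{rational}). For example,
\[
\sum_{k\ge0}\dim W_{A_l}(k\varpi_1)\,z^k=\Bigl(1-\sum_{j\ge1}\binom{l-1}{j-1}\binom rj z^j\Bigr)^{-1}.
\]
For $r=l=2$ these dimensions are the Pell numbers $1,2,5,12,29,\dots$.

The proof rests on one observation. When a Weyl module is written as a space of coinvariants for a Howe dual Lie algebra, the square-zero ideal of $A_l$ acts as the current algebra of the \emph{whole} nilradical of a parabolic subalgebra. Coinvariants for such a subalgebra can be read off from the filtration in the Howe duality for current algebras of E.~Feigin, Khoroshkin and Makedonskyi \cite{FKM}. For $m=1$ this gives the answer directly. For $m>1$ it gives an upper bound, and we obtain the matching lower bound by adapting the noncommutative deformation of Feigin and Loktev \cite{FL2}.

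As an application, we determine the maximum of $\dim W(k\varpi_1)$ over all reduced curve singularities of multiplicity $l$, and the maximum of $\dim W(k\varpi_m)$ over all double points (Corollary~\ref{curves}). We also obtain the graded Frobenius character of the symmetric coinvariant algebra of a rope (Corollary~\ref{coinv}). Its analogue for one odd variable is the character formula for the superspace coinvariant ring, due to Rhoades--Wilson \cite{RW} and Murai--Rhoades--Wilson \cite{MRW}, which thereby receives a different proof.

We do not treat non-rectangular weights. For a fixed reduced singularity, our formulas are upper bounds, and we prove equality only in a range of $k$ that depends on the singularity.

\section{Notation and Preliminaries}

All vector spaces are over $\C$. We write $\bU(\mathfrak a)$ for the enveloping algebra of a Lie algebra $\mathfrak a$, and $\mathfrak a[t]=\mathfrak a\otimes\C[t]$. Inequalities between characters are coefficientwise.

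\subsection{}
Let $V=\C^r$, with standard basis $v_1,\dots,v_r$, and let $\g=\gl(V)$, with matrix units $E_{ij}$. Let $\fn^+$ be the subalgebra of strictly upper triangular matrices. We regard partitions with at most $r$ parts as dominant weights, so that $k\varpi_m$ is the partition with $m$ parts equal to $k$.

For a partition $\kappa$, set
\[
c_i=c_i(\kappa)=\kappa_i-\kappa_{i+1},\qquad \overline\kappa=(\kappa_2,\kappa_3,\dots).
\]
Put $(q)_a=(1-q)\cdots(1-q^a)$. Let $e_i$ be the elementary symmetric polynomials and let $P_\kappa(x;q)$ be the $q$-Whittaker polynomial, that is, the Macdonald polynomial $P_\kappa(x;q,0)$. It vanishes if $\kappa$ has more parts than there are variables. We use the following facts from \cite[Chapter~VI]{M}:
\begin{gather}
\prod_{i,j}\prod_{a\ge0}\frac1{1-q^ax_iz_j}=\sum_\kappa\frac{P_\kappa(x;q)\,P_\kappa(z;q)}{\prod_i(q)_{c_i}},\label{cauchy}\\
P_\kappa(u_0,u_1,u_2,\dots;q)=u_0^{\kappa_1}P_{\overline\kappa}(u_1,u_2,\dots;q)+\text{terms of lower degree in }u_0,\label{branch}\\
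P_\kappa(x;1)=\prod_ie_i(x)^{c_i}.\label{qone}
\end{gather}

\subsection{}
Let $A$ be a finitely generated commutative algebra with a maximal ideal $\fm$. The \emph{local Weyl module} $W_A(\lambda)$ is the $\g\otimes A$--module generated by a vector $w$ of weight $\lambda$ subject to
\begin{equation}\label{defrel}
(\fn^+\otimes A)\,w=0,\qquad (E_{ii}\otimes\fm)\,w=0,\qquad E_{i+1,i}^{\,c_i(\lambda)+1}\,w=0
\end{equation}
for all $i$. For $A=\C[t]$ and $\fm=(t)$ we write $W(\lambda)$, or $W_V(\lambda)$ when the space $V$ has to be specified.

For a partition $\kappa$, let $\bA_\kappa=\bigotimes_{i\ge1}\Lambda_{c_i}$, where $\Lambda_c$ is the ring of symmetric polynomials in $c$ variables. Let $p_a^{(i)}$ be the $a$-th power sum in the $i$-th factor, with $p_0^{(i)}=c_i$, and let $\bA_\kappa^+$ be the ideal of elements without constant term. We need the following known results.

\begin{theorem}\label{known}\leavevmode
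\begin{enumerate}
\item\label{k1} \cite{FL1} The module $W_A(\lambda)$ is finite-dimensional and is annihilated by $\g\otimes\fm^{\lambda_1}$.
\item\label{k2} \cite{CL,S} The character of $W(\kappa)$, graded by the degree in $t$, is $P_\kappa(x_1,\dots,x_r;q)$.
\item\label{k3} \cite{CP,CFK} Let $w$ be a vector of weight $\kappa$ in an integrable $\g[t]$--module, with $\fn^+[t]\,w=0$. Then the polynomial algebra on the elements $(E_{ii}-E_{i+1,i+1})\otimes t^a$ acts on $w$ through the homomorphism to $\bA_\kappa$ which sends these elements to $p_a^{(i)}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{hsop}
Let $\ell=\sum_ic_i$ and let $\gamma_i$ be positive integers. The algebra $\bigotimes_i\Lambda_{c_i}$ is a free module of finite rank over the polynomial ring on the elements $\sum_i\gamma_ip_a^{(i)}$, $1\le a\le\ell$. Its quotient by these elements has Hilbert series $(q)_\ell/\prod_i(q)_{c_i}$.
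\end{lemma}

\begin{proof}
Consider a common zero of these $\ell$ polynomials in $\ell$ variables, and group the non-zero coordinates by their values. By the Vandermonde determinant, the sum of the weights $\gamma_i$ over each group is zero. The weights are positive, so the only common zero is the origin. Our elements therefore form a homogeneous system of parameters, of degrees $1,\dots,\ell$, in a polynomial ring with Hilbert series $1/\prod_i(q)_{c_i}$.
\end{proof}

\subsection{}
Let $U$ be the span of $y_1,\dots,y_{l-1}$, so that $A_l=\C[t]\otimes(\C\oplus U)$ and $\fm=(t,U)$. The algebra $A_l$, and with it $W_{A_l}(\lambda)$, is graded by the degrees in $t,y_1,\dots,y_{l-1}$. We record these degrees by the variables $q$ and $u=(u_1,\dots,u_{l-1})$, and denote the graded character by $\ch_{q,u}$. The total degree in the $y_i$ is called the \emph{$U$-degree}, and a superscript $(d)$ denotes the component of $U$-degree $d$.

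\section{The main result}

From now on $1\le m<r$ and $k\ge0$.

\subsection{}
We first introduce the multiplicities that occur in the theorem. For a partition $\kappa$, define the $q$-multinomial coefficient $b^{(m)}_\kappa(q)$ and the integer $d_m(\kappa)$ by
\[
b_\kappa^{(m)}(q)=\frac{(q)_{\kappa_m}}{\prod_{i\ge m}(q)_{c_i}},\qquad d_m(\kappa)=\sum_{i>m}\kappa_i .
\]
Let $\mathcal K(k,m)$ be the set of partitions $\kappa$ with at most $2m$ parts such that
\[
\kappa_j+\kappa_{2m+1-j}=k,\qquad 1\le j\le m.
\]

\begin{lemma}\label{count}
We have
\begin{align}
\sum_{k\ge0}z^k\sum_{\kappa\vdash k}b^{(1)}_\kappa(1)\,P_{\overline\kappa}(u;1)\,P_\kappa(x;1)&=\Bigl(1-\sum_{j\ge1}e_{j-1}(u)\,e_j(x)\,z^j\Bigr)^{-1},\label{gf1}\\
\sum_{k\ge0}z^k\sum_{\kappa\in\mathcal K(k,m)}b^{(m)}_\kappa(1)\,P_\kappa(x;1)&=\Bigl(1-e_m(x)\,z-\sum_{i=1}^me_{m+i}(x)\,e_{m-i}(x)\,z^2\Bigr)^{-1}.\label{gf2}
\end{align}
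\end{lemma}

\begin{proof}
By \eqref{qone}, the term of \eqref{gf1} indexed by $\kappa$ is the multinomial coefficient of $(c_1,c_2,\dots)$ times $\prod_j\bigl(e_{j-1}(u)e_j(x)z^j\bigr)^{c_j}$.

A partition with at most $2m$ parts lies in $\mathcal K(k,m)$ exactly when $c_{m-i}=c_{m+i}$ for $1\le i<m$ and $k=c_m+2\sum_{i>m}c_i$. Its term in \eqref{gf2} is the multinomial coefficient of $(c_m,\dots,c_{2m})$ times $(e_mz)^{c_m}\prod_{i=1}^m(e_{m+i}e_{m-i}z^2)^{c_{m+i}}$. Both identities now follow from the multinomial theorem.
\end{proof}

The construction in the next proof is a variant of the one in \cite{FL2}.

\begin{proposition}\label{lower}
We have $\dim W_{A_2}(k\varpi_m)\ge\sum_{\kappa\in\mathcal K(k,m)}b^{(m)}_\kappa(1)\,P_\kappa(1^r;1)$.
\end{proposition}

\begin{proof}
Let $D$ be the algebra with generators $t,y$ and relations $yt=(t+1)y$, $y^2=0$. It has the basis $t^a,\,t^ay$, $a\ge0$. If we filter it by the degree in $t$, its associated graded algebra is $A_2$.

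By a \emph{tiling} we mean a set $\tau$ of pairwise disjoint pairs $\{j,j+1\}\subset\{1,\dots,k\}$. Let $L_\tau$ be the $D$--module with basis $s_1,\dots,s_k$, where $ts_j=js_j$, where $ys_{j+1}=s_j$ for $\{j,j+1\}\in\tau$, and where $y$ kills the other basis vectors. The Lie algebra $\gl_r(D)$ acts on $\bigwedge^{km}(V\otimes L_\tau)$. Let $w_\tau$ be the wedge product of all $v_i\otimes s_j$ with $i\le m$. Let $Z$ be the submodule of $\bigoplus_\tau\bigwedge^{km}(V\otimes L_\tau)$ generated by $w=\sum_\tau w_\tau$.

The vector $w$ is killed by $E_{ij}\otimes D$ for $i<j$, and by $E_{ii}\otimes t^ay$. It is an eigenvector of $E_{ii}\otimes t^a$, because the eigenvalue on $w_\tau$ does not depend on $\tau$. Filter $Z$ by the degree in $t$. The associated graded space is then a finite-dimensional $\g\otimes A_2$--module whose generator satisfies \eqref{defrel} with $\lambda=k\varpi_m$. Hence $\dim W_{A_2}(k\varpi_m)\ge\dim Z$.

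Choose $\delta_j\in\C[t]$ with $\delta_j(i)=\delta_{ij}$ for $1\le i\le k$. The operators $\g\otimes\delta_j$ give an action of $\g^{\oplus k}$. Under it, $\bigwedge^{km}(V\otimes L_\tau)$ is the direct sum of the pairwise non-isomorphic simple modules $\bigwedge^{n_1}V\boxtimes\dots\boxtimes\bigwedge^{n_k}V$ with $\sum_j n_j=km$.

For each pair $\{j,j+1\}\in\tau$, choose an integer $i$ with $1\le i\le\min(m,r-m)$, and apply to $w_\tau$ the operators $E_{m+a,a}\otimes\delta_jy$, $1\le a\le i$. The result is a non-zero vector in the summand which has $(n_j,n_{j+1})=(m+i,m-i)$ on each pair and $n_j=m$ elsewhere. So this simple module occurs in $Z$. Different choices of $\tau$ and of the integers $i$ give different sequences $(n_1,\dots,n_k)$. Thus $\dim Z$ is at least the coefficient of $z^k$ on the right side of \eqref{gf2} at $x=1^r$.
\end{proof}

\subsection{}
We can now state the main theorem.

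\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item\label{m1} For every $l\ge2$,
\[
\ch_{q,u}W_{A_l}(k\varpi_1)=\sum_{\kappa\vdash k}b^{(1)}_\kappa(q)\,P_{\overline\kappa}(u;q)\,P_\kappa(x;q).
\]
\item\label{m2} On the double line, for every $m$,
\[
\ch_{q,u}W_{A_2}(k\varpi_m)=\sum_{\kappa\in\mathcal K(k,m)}b^{(m)}_\kappa(q)\,u^{d_m(\kappa)}\,P_\kappa(x;q).
\]
\end{enumerate}
In both cases, the module has a filtration by graded $\g[t]$--submodules whose successive quotients are grade shifts of the modules $W(\kappa)$. The graded multiplicity of $W(\kappa)$ is the coefficient of $P_\kappa(x;q)$ above.
\end{theorem}

The proof is in \S\ref{deduce}. We first record some consequences. The next statement follows from the theorem and Lemma~\ref{count}.

\begin{corollary}\label{rational}
The characters of the underlying $\g$--modules are given by
\begin{align*}
\sum_{k\ge0}\ch W_{A_l}(k\varpi_1)\,z^k&=\Bigl(1-\sum_{j\ge1}\binom{l-1}{j-1}e_j\,z^j\Bigr)^{-1},\\
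\sum_{k\ge0}\ch W_{A_2}(k\varpi_m)\,z^k&=\Bigl(1-e_m\,z-\sum_{i=1}^me_{m+i}\,e_{m-i}\,z^2\Bigr)^{-1}.
\end{align*}
\end{corollary}

\begin{corollary}\label{curves}
Let $k\ge1$. Let $\mathcal O$ be the coordinate ring of a Cohen--Macaulay affine curve, for instance a reduced one, and let $\fm$ be a point of multiplicity $l\ge2$. Suppose that $m=1$ or $l=2$. Then $\ch W_{\mathcal O}(k\varpi_m)$ is at most the corresponding coefficient of $z^k$ in Corollary~\ref{rational}. Equality holds at the origin of the monomial curve with
\[
\mathcal O=\C[s^l,s^{kl+1},\dots,s^{kl+l-1}],
\]
and, for $l=2$, at the origin of every plane curve $y^2=t^N$ with $N\ge\max(k,2)$.
\end{corollary}

\begin{proof}
For a general $t\in\fm$, the completion $\widehat{\mathcal O}$ is free over $\C[[t]]$ with a basis $1,y_1,\dots,y_{l-1}$, where the $y_i$ lie in the maximal ideal. By Theorem~\ref{known}\eqref{k1}, the module $W_{\mathcal O}(k\varpi_m)$ depends only on $\widehat{\mathcal O}/t^k\widehat{\mathcal O}$.

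Give this algebra the increasing filtration in which $\C[t]/(t^k)$ has degree $0$ and the $y_i$ have degree $1$. The associated graded algebra is $A_l/t^kA_l$, and the relations \eqref{defrel} pass to the associated graded module. That module is therefore a quotient of $W_{A_l}(k\varpi_m)$, which proves the inequality.

If all the products $y_iy_j$ lie in $t^k\widehat{\mathcal O}$, then $\widehat{\mathcal O}/t^k\widehat{\mathcal O}\cong A_l/t^kA_l$ and equality holds. This is the case for $y^2=t^N$, and for the monomial curve with $t=s^l$ and $y_i=s^{kl+i}$.
\end{proof}

For $a\in A$, let $a_{(i)}\in A^{\otimes n}$ denote $a$ placed in the $i$-th factor, and put $p(a)=\sum_ia_{(i)}$. The \emph{symmetric coinvariant algebra} of $(A,\fm)$ is $R_n(A)=A^{\otimes n}/(p(a):a\in\fm)$.

\begin{corollary}\label{coinv}
The graded Frobenius character of the $S_n$--module $R_n(A_l)$ is
\[
\sum_{\kappa\vdash n}b^{(1)}_\kappa(q)\,P_{\overline\kappa}(u;q)\,P_\kappa(x;q).
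\]
\end{corollary}

\begin{proof}
By \cite{FL1}, or by Proposition~\ref{key}\eqref{p1} below, we have $W_{A_l}(n\varpi_1)\cong(V^{\otimes n}\otimes R_n(A_l))^{S_n}$. Take $r>n$ in Theorem~\ref{main}\eqref{m1}.
\end{proof}

\begin{remark}
The component $R_n(A_l)^{(d)}$ is a polynomial functor of degree $d$ in $U$, defined as the cokernel of a natural map. Corollary~\ref{coinv}, for all $l$, gives its decomposition into Schur functors, and this decomposition remains valid when $U$ is a vector superspace. If $U$ is an odd line, then $R_n$ is the superspace coinvariant ring and only the Schur functor of shape $(1^d)$ survives. So $P_{\overline\kappa}(u;q)$ is replaced by $u^{d}q^{\sum_{i\ge2}\binom{\kappa_i}2}$, where $d=n-\kappa_1$. This recovers the character computed in \cite{MRW}, in the Hall--Littlewood form of \cite{HRS}.
\end{remark}

\subsection{}\label{model}
Let $A=A_l$ and $n=km$. Let $E$ be a vector space of dimension $m$, and set $F=E\oplus(E\otimes U)$. We fix a basis $f_1,\dots,f_{ml}$ of $F$ which begins with a basis of $E$ and continues with its products with $y_1,\dots,y_{l-1}$, in this order. Consider
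\[
M=\Sym^n(V\otimes E\otimes A)=\Sym^n(V\otimes F\otimes\C[t]).
\]
By the first description, $M$ carries commuting actions of $\g\otimes A$ and $\gl(E)\otimes A$. By the second, it carries commuting actions of $\g[t]$ and $\gl(F)[t]$.

Let $\fl=\gl(E)\oplus\gl(E\otimes U)$ and $\fu=\operatorname{Hom}(E,E\otimes U)$. Then $\fl\oplus\fu$ is a block lower triangular parabolic subalgebra of $\gl(F)$. Since $U^2=0$, we have $\gl(E)\otimes U=\fu$ as operators on $F$. Hence
\[
\gl(E)\otimes A=\gl(E)[t]\ltimes\fu[t]\subset\gl(F)[t],
\]
where $\gl(E)$ is embedded diagonally in $\fl$. Define
\[
N=M/\fu[t]M,\qquad \fd=\mathfrak{sl}(E)\oplus\bigl(\gl(E)\otimes t\C[t]\bigr)\subset\fl[t].
\]
Theorem~\ref{main} will be derived from the following proposition.

\begin{proposition}\label{key}\leavevmode
\begin{enumerate}
\item\label{p1} There is an isomorphism $W_A(k\varpi_m)\cong N/\fd N$ of graded $\g\otimes A$--modules.
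\item\label{p2} Suppose that $r>\max(n,ml)$. Then $N^{(d)}$ has a filtration by graded $\g[t]\oplus\fl[t]$--submodules with successive quotients $T_\kappa$, one for each $\kappa\vdash n$ with at most $ml$ parts and $d_m(\kappa)=d$. Each $T_\kappa$ carries a commuting action of $\bA_\kappa$, and the following hold.
\begin{enumerate}
\item $T_\kappa$ is free over $\bA_\kappa$, and $T_\kappa/\bA_\kappa^+T_\kappa\cong W_V(\kappa)\boxtimes W_F(\kappa)^{(d)}$.
\item $T_\kappa$ is generated over $\g[t]\oplus\fl[t]$ by a vector $w_\kappa$ of degree zero in $t$, which is killed by the strictly upper triangular currents of $\g$ and of $\fl$. For either of these two Lie algebras,
\begin{equation}\label{cartan}
(E_{jj}\otimes t^a)\,w_\kappa=\sum_{i\ge j}p_a^{(i)}\cdot w_\kappa,\qquad a\ge0.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{}\label{deduce}
{\em Proof of Theorem~\ref{main} from Proposition~\ref{key}.}
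We may assume that $r$ is large. Indeed, for $m<r'<r$, the space $N/\fd N$ attached to $\C^{r'}$ is the sum of those weight spaces of the one attached to $\C^r$ whose weights involve only the first $r'$ coordinates. This truncation is exact. It sends $W_{\C^r}(\kappa)$ to zero if $\kappa$ has more than $r'$ parts. Otherwise it sends it to a quotient of $W_{\C^{r'}}(\kappa)$, which is all of $W_{\C^{r'}}(\kappa)$ by Theorem~\ref{known}\eqref{k2}.

\subsubsection{}
We prove part~\eqref{m1}. Here $m=1$ and $n=k$, and $\fd$ is spanned by the central elements $p_a=1\otimes t^a$, $a\ge1$. Fix $d$ and put $\ell=n-d$. We claim that
\begin{equation}\label{claim}
\fd N^{(d)}=p_1N^{(d)}+\dots+p_\ell N^{(d)}.
\end{equation}
We have $N=(V^{\otimes n}\otimes\widetilde N)^{S_n}$, where $\widetilde N=A^{\otimes n}/J$ and $J$ is the ideal generated by the elements $p(a)$, $a\in U\otimes\C[t]$. The operator $p_a$ is multiplication by $t_1^a+\dots+t_n^a$. By averaging over $S_n$, it suffices to prove \eqref{claim} for $\widetilde N^{(d)}$.

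As a $\C[t_1,\dots,t_n]$--module, $\widetilde N^{(d)}$ is generated by products $\eta=\prod_{i\in S}(\eta_i)_{(i)}$, where $|S|=d$ and $\eta_i\in U$. Let $\Phi(z)=\prod_{j\notin S}(z-t_j)$. For $i\in S$, the element $\sum_{j=1}^n\Phi(t_j)(\eta_i)_{(j)}$ lies in $J$. Multiply it by $\prod_{i'\in S\setminus\{i\}}(\eta_{i'})_{(i')}$. The terms with $j\notin S$ vanish because $\Phi(t_j)=0$, and those with $j\in S\setminus\{i\}$ vanish because $U^2=0$. Hence $\Phi(t_i)\eta=0$ in $\widetilde N$. This is also true for $i\notin S$, and so
\[
\sum_{i=1}^nt_i^a\,\Phi(t_i)\,\eta=0,\qquad a\ge1.
\]
As $\Phi$ is monic of degree $\ell$, this expresses $p_{a+\ell}\,\eta$ as a $\C[t_1,\dots,t_n]$--linear combination of $p_a\eta,\dots,p_{a+\ell-1}\eta$. The claim follows by induction on $a$.

The partitions in Proposition~\ref{key}\eqref{p2} have $\kappa_1=\ell$. By \eqref{cartan}, the central element $p_a$ acts on $T_\kappa$ as $\sum_i i\,p_a^{(i)}\in\bA_\kappa$. By Lemma~\ref{hsop}, each $T_\kappa$ is free over $\C[p_1,\dots,p_\ell]$. Hence the filtration of $N^{(d)}$ stays exact modulo $p_1,\dots,p_\ell$. By \eqref{claim}, the module $N^{(d)}/\fd N^{(d)}$ is filtered with quotients $T_\kappa/(p_1,\dots,p_\ell)T_\kappa$.

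Such a quotient is free over a graded algebra with Hilbert series $b^{(1)}_\kappa(q)$, and its fibre is $W_V(\kappa)\boxtimes W_F(\kappa)^{(d)}$. A complete flag of homogeneous ideals of that algebra filters it by shifted copies of the fibre. By \eqref{branch}, the character of $W_F(\kappa)^{(d)}$ is $P_{\overline\kappa}(u;q)$. Summing over $d$ proves part~\eqref{m1}, together with the statement on filtrations.

\subsubsection{}
We prove part~\eqref{m2}. Now $\fl=\fl'\oplus\fl''$ with $\fl'=\fl''=\gl(E)$. For $\xi\in\gl(E)[t]$, write $\xi'$ and $\xi''$ for its two copies. Taking coinvariants is right exact, so $N/\fd N$ is filtered by quotients of the modules
\[
H_\kappa=T_\kappa/\fd T_\kappa,
\]
where $\kappa\vdash km$ has at most $2m$ parts. Both $\g[t]$ and $\bA_\kappa$ act on $H_\kappa$.

Let $w^\circ$ be obtained from $w_\kappa$ by applying the longest element of the Weyl group of $\fl''$. It generates $T_\kappa$. It is killed by the strictly upper triangular currents of $\g$ and $\fl'$, and by the strictly lower triangular currents of $\fl''$. The identity matrix of $\fl''$ acts on $T_\kappa$ by a scalar, and together with $\fd$ and $\fl'[t]$ it spans $\fl[t]$. By the Poincar\'e--Birkhoff--Witt theorem, $H_\kappa$ is spanned by the image of
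\[
T'=\bU(\g[t]\oplus\fl'[t])\,w^\circ .
\]
If $\xi$ is strictly lower triangular, then $\xi''$ kills $T'$, so $\xi'T'=(\xi'+\xi'')T'\subset\fd T_\kappa$. It follows that $H_\kappa$ is generated over $\g[t]$ and $\bA_\kappa$ by the image of $w^\circ$.

By \eqref{cartan}, for $1\le j\le m$, the diagonally embedded element $E_{jj}\otimes t^a$ acts on $w^\circ$ by
\[
\pi_{j,a}=\sum_{i\ge j}p_a^{(i)}+\sum_{i\ge 2m+1-j}p_a^{(i)}\in\bA_\kappa .
\]
For $a=0$ this is the scalar $\kappa_j+\kappa_{2m+1-j}$. Since $\mathfrak{sl}(E)\subset\fd$, we get $H_\kappa=0$ unless this scalar is independent of $j$, that is, unless $\kappa\in\mathcal K(k,m)$.

For $a\ge1$, the elements $\pi_{j,a}$ annihilate $H_\kappa$. We have
\[
\pi_{j,a}-\pi_{j+1,a}=p_a^{(j)}-p_a^{(2m-j)}\quad(j<m),\qquad \pi_{m,a}=p_a^{(m)}+2\sum_{i>m}p_a^{(i)} .
\]
Let $\overline\bA_\kappa$ be the quotient of $\bA_\kappa$ by all $\pi_{j,a}$ with $a\ge1$. By the first formula, it is generated by the image of $\bigotimes_{i\ge m}\Lambda_{c_i}$. By the second formula and Lemma~\ref{hsop}, its Hilbert series is at most $b_\kappa^{(m)}(q)$. The $\g[t]$--module $H_\kappa/\bA_\kappa^+H_\kappa$ is a quotient of $W(\kappa)$. The graded Nakayama lemma now gives
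\[
\ch_{q,u}W_{A_2}(k\varpi_m)\le\sum_\kappa\ch_{q,u}H_\kappa\le\sum_{\kappa\in\mathcal K(k,m)}b^{(m)}_\kappa(q)\,u^{d_m(\kappa)}P_\kappa(x;q).
\]

By Proposition~\ref{lower}, both inequalities are equalities. So the successive quotients of our filtration are the modules $H_\kappa$ themselves, and $H_\kappa$ is free over $\overline\bA_\kappa$ with fibre $W(\kappa)$. Refining by flags of homogeneous ideals of the algebras $\overline\bA_\kappa$ completes the proof. \qed

\section{Proof of Proposition~\ref{key}}

\subsection{}
We begin with part~\eqref{p1}. For $m=1$ it is due to Feigin and Loktev \cite{FL1}. By definition,
\[
N/\fd N=M\big/\bigl(\mathfrak{sl}(E)\oplus\gl(E)\otimes\fm\bigr)M .
\]
Take $s\ge\max(k,1)$, let $B=A/\fm^s$, and let $H$ be the space defined by the same formula with $B$ in place of $A$. It agrees with $N/\fd N$ in total degrees less than $s$. Moreover, $W_A(k\varpi_m)=W_B(k\varpi_m)$ by Theorem~\ref{known}\eqref{k1}. Since $s$ can be arbitrarily large, it is enough to show that $W=W_B(k\varpi_m)$ is isomorphic to $H$ as a graded module.

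Identify $X=V\otimes E\otimes B$ with the affine space of $r\times m$ matrices over $B$. The connected complex algebraic groups $G=GL_r(B)$ and $GL_m(B)$ act on it on the left and on the right. Let a bar denote reduction modulo $\fm$. Then $H^*$ is the space of polynomial functions $\varphi$ on $X$ such that
\begin{equation}\label{semi}
\varphi(\xi c)=(\det\overline c)^k\,\varphi(\xi),\qquad c\in GL_m(B).
\end{equation}
Let $\xi_0$ be the matrix with columns $v_1,\dots,v_m$. Its orbit $X^\circ=G\xi_0$ consists of the matrices $\xi$ for which $\overline\xi$ has rank $m$. The complement of $X^\circ$ in $X$ has codimension $r-m+1\ge2$.

Let $Q\subset G$ be the subgroup of block upper triangular matrices with blocks of sizes $m$ and $r-m$. If $g\in Q$ has upper left block $c$, then $g\xi_0=\xi_0c$, and we set $\chi(g)=(\det\overline c)^k$.

Evaluation at $\xi_0$ is a vector of degree zero in $H$. It generates $H$, since $X^\circ$ is dense, and $Q$ acts on it by $\chi$. As $H$ is finite-dimensional, this vector satisfies \eqref{defrel}. We obtain a graded surjection $W\to H$.

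Conversely, $W$ is graded and finite-dimensional, so $\g\otimes\fm$ acts nilpotently and $W$ is a rational $G$--module. Its generator $w$ is killed by $E_{i+1,i}$ for $i\ne m$. It is then also killed by $E_{i+1,i}\otimes a=[E_{i+1,i},E_{ii}\otimes a]$ for all $a\in B$. So the connected group $Q$ acts on $w$ by $\chi$. In particular, the stabilizer of $\xi_0$ fixes $w$.

For $\psi\in W^*$, the rule $g\xi_0\mapsto\psi(gw)$ therefore defines a regular function on $X^\circ$ satisfying \eqref{semi}. By the codimension bound, it extends to a polynomial on $X$. The resulting map $W^*\to H^*$ is injective, because $w$ generates $W$. Hence $\dim W\le\dim H$, and the surjection is an isomorphism.

\subsection{}
From now on $r>\max(n,ml)$. The next lemma is the Howe duality for current algebras of \cite{FKM}. We include a proof, since we need a filtration in a prescribed order.

Let $\succ$ be any total order, refining the dominance order, on the partitions of $n$ with at most $ml$ parts. For a composition $\nu=(\nu_1,\dots,\nu_{ml})$ of $n$, put
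\[
\omega_\nu=\prod_j(v_j\otimes f_j)^{\nu_j}\in M .
\]
Let $M^{\succeq\kappa}$ be the $\g[t]\oplus\gl(F)[t]$--submodule generated by the vectors $\omega_{\kappa'}$ with $\kappa'\succeq\kappa$, and define $M^{\succ\kappa}$ in the same way. Let $w_\kappa$ be the image of $\omega_\kappa$ in $M_\kappa=M^{\succeq\kappa}/M^{\succ\kappa}$.

\begin{lemma}\label{howe}
The submodules $M^{\succeq\kappa}$ exhaust $M$. The module $M_\kappa$ carries a commuting action of $\bA_\kappa$ for which it is free, with
\[
M_\kappa/\bA_\kappa^+M_\kappa\cong W_V(\kappa)\boxtimes W_F(\kappa).
\]
The vector $w_\kappa$ is killed by the strictly upper triangular currents of $\g$ and of $\gl(F)$, and it satisfies \eqref{cartan} for both.
\end{lemma}

\begin{proof}
By polarization, $\bU(\g[t])$ maps onto the algebra of symmetric tensors in $(\operatorname{End}V\otimes\C[t])^{\otimes n}$. Consider a monomial $\prod_{s=1}^n(v_{i_s}\otimes f_{j_s}\otimes t^{a_s})$ of $\gl(F)$--weight $\nu$. The symmetrization of $\bigotimes_s(E_{i_sj_s}\otimes t^{a_s})$ sends $\omega_\nu$ to a non-zero multiple of it. Hence the vectors $\omega_\nu$ generate $M$. The two Weyl groups carry $\omega_\nu$ to $\omega_\kappa$, where $\kappa$ is the decreasing rearrangement of $\nu$. This proves the first assertion.

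Let $i<j$, and apply $E_{ij}\otimes t^a$, taken in one of the two current algebras, to $\omega_\kappa$. If $\kappa_j=0$, the result is zero. Otherwise, let $\nu$ be obtained from $\kappa$ by increasing $\kappa_i$ and decreasing $\kappa_j$ by one. The result is then a multiple of $(E_{ji}\otimes t^a)\,\omega_\nu$, where this operator is taken in the other current algebra. The rearrangement of $\nu$ strictly dominates $\kappa$, so this vector lies in $M^{\succ\kappa}$. Thus $w_\kappa$ has the following properties.
\begin{enumerate}
\item[(i)] For both Lie algebras, it has weight $\kappa$, it is killed by the strictly upper triangular currents, and it is killed by the elements $E_{i+1,i}^{\,c_i+1}$.
\item[(ii)] The elements $E_{jj}\otimes t^a$ of the two Lie algebras act on it in the same way if $\kappa_j>0$, and by zero if $\kappa_j=0$.
\end{enumerate}
Property (ii) already holds for $\omega_\kappa$.

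Let $\mathbb M_\kappa$ be the module generated by a vector $w$ subject only to (i) and (ii). It is integrable and it maps onto $M_\kappa$. If $h$ is a diagonal current, then $hw$ again satisfies (i) and (ii), so $w\mapsto hw$ extends to an endomorphism of $\mathbb M_\kappa$. Since $\kappa_r=0$, property (ii) and Theorem~\ref{known}\eqref{k3} show that these endomorphisms define an action of $\bA_\kappa$ for which \eqref{cartan} holds.

The generator of $\mathbb M_\kappa/\bA_\kappa^+\mathbb M_\kappa$ satisfies \eqref{defrel} for both Lie algebras. So this module is a quotient of $W_V(\kappa)\boxtimes W_F(\kappa)$. Record the $\gl(F)$--weights by variables $z_j$. Theorem~\ref{known}\eqref{k2} and the graded Nakayama lemma give
\[
\ch M=\sum_\kappa\ch M_\kappa\le\sum_\kappa\ch\mathbb M_\kappa\le\sum_{\kappa\vdash n}\frac{P_\kappa(x;q)\,P_\kappa(z;q)}{\prod_i(q)_{c_i}} .
\]
The two ends are equal by \eqref{cauchy}. Hence $M_\kappa=\mathbb M_\kappa$, and this module is free over $\bA_\kappa$ with the stated fibre.
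\end{proof}

\subsection{}
{\em Proof of Proposition~\ref{key}\eqref{p2}.}
If $\kappa$ dominates $\kappa'$, then $d_m(\kappa)\le d_m(\kappa')$. We may therefore choose the order in Lemma~\ref{howe} so that $d_m(\kappa)<d_m(\kappa')$ implies $\kappa\succ\kappa'$.

Put $T_\kappa=\bU(\g[t]\oplus\fl[t])\,w_\kappa\subset M_\kappa$. It lies in $U$-degree $d_m(\kappa)$. The Poincar\'e--Birkhoff--Witt theorem gives $M_\kappa=\bU(\fu[t])\,T_\kappa$, and $\fu[t]$ raises the $U$-degree by one. Consequently
\begin{equation}\label{three}
M_\kappa^{(d)}=
\begin{cases}
0,& d<d_m(\kappa),\\
T_\kappa,& d=d_m(\kappa),\\
\fu[t]\,M_\kappa^{(d-1)},& d>d_m(\kappa).
\end{cases}
\end{equation}

Fix $d$, and let $M'$ be the sum of the submodules $M^{\succeq\kappa}$ with $d_m(\kappa)<d$. By the choice of the order, $M'$ is filtered by the $M_\kappa$ with $d_m(\kappa)<d$, and $M/M'$ by those with $d_m(\kappa)\ge d$.

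The first case of \eqref{three} shows that $M^{(d-1)}\subset M'$, and hence $\fu[t]M^{(d-1)}\subset (M')^{(d)}$. The third case, applied along the filtration of $M'$, gives the opposite inclusion. Therefore
\[
N^{(d)}=(M/M')^{(d)} .
\]
By \eqref{three}, this module is filtered with successive quotients $T_\kappa$, where $d_m(\kappa)=d$.

Finally, the action of $\bA_\kappa$ commutes with $\gl(F)$, so it preserves the $U$-degree. Thus $T_\kappa$ is a graded direct summand of the free $\bA_\kappa$--module $M_\kappa$, and is itself free. Its fibre and the properties of $w_\kappa$ are given by Lemma~\ref{howe}. \qed

\end{document}
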